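\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\def\db#1{\mathbf D^b({#1})}
\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\id{\operatorname{id}}
\def\Pic{\operatorname{Pic}}
\def\Proj{\operatorname{Proj}}
\def\wh{\widehat}
\def\ov{\overline}
\def\lto{\longrightarrow}

\title[]{Rational connectedness and derived equivalences of abelian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two smooth projective complex varieties fibered in abelian
varieties over the same base, with derived equivalent generic fibers. We
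prove that one of them is rationally connected if and only if the other
is. More generally, their rational quotients have the same dimension, and
their spaces of holomorphic covariant tensors are isomorphic. There are no
restrictions on the dimensions or on the singular fibers.
\end{abstract}
\maketitle

\section*{Introduction}

It follows from the classification of Fourier--Mukai partners of surfaces
\cite{BM, Ka} that a surface derived equivalent to a rational surface is
rational. In higher dimensions it is natural to ask whether the derived
category of coherent sheaves detects rational connectedness. As far as we
know, this question is open. The derived category determines the
plurigenera (see \cite{To}), the number of holomorphic one-forms \cite{PS},
and the number of holomorphic two-forms \cite{Ab}. These invariants are not
sufficient. All of them vanish for the product of an Enriques surface and a
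projective line, which is not rationally connected.

Fibrations in abelian varieties are one of the main sources of derived
equivalences between varieties that are not birational. Such equivalences
can change the fundamental group \cite{Sch}. When the fibers are curves,
each of the two generic fibers is a Picard variety of the other \cite{AKW}.
The total spaces then dominate each other, and our question has a positive
answer. This argument fails for fibers of larger dimension. Addington,
Antieau, Frei, and Honigs \cite{AAFH} showed that an abelian variety can be
derived equivalent to a torsor without rational points, and in that case
there is no map from the former to the latter.

In this paper we answer the question for equivalences along abelian
fibrations of any dimension. We show that the dimension of the base of the
maximal rationally connected fibration is preserved, as are the spaces of
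holomorphic covariant tensors (Theorem \ref{main}). Only an equivalence of
the generic fibers is needed. As a consequence, if the anticanonical class
of a rationally connected variety is semiample and defines an abelian
fibration, then all its Fourier--Mukai partners are rationally connected
(Theorem \ref{global}). We do not settle the question for arbitrary derived
equivalences. In particular, our method does not apply to fibrations in K3
surfaces.

The proof has two steps. First we show that derived equivalent torsors
differ by an isogeny and a twist by a torsion cocycle that becomes trivial
on every procyclic subgroup of the Galois group. Here we use Orlov's
description of equivalences of abelian varieties \cite{Or2}. Cocycles of the
kind that appears were studied by Poonen and Stoll \cite{PSt} and by Poonen
and Rains \cite{PR}. Their triviality on procyclic subgroups is a variant of
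Atiyah's theorem that an automorphism of a curve fixes a theta characteristic
\cite{At}. Then we show that such a twist does not affect the pseudoeffective
subsheaves of the sheaves of differential forms. These subsheaves detect
rational connectedness by a criterion of Campana, Demailly, and Peternell
\cite{CDP}.

\section{Equivalences of torsors under abelian varieties}

For a smooth projective variety $X$ we denote by $\db{X}$ the bounded
derived category of coherent sheaves. All functors are derived.

Let $A$ be an abelian variety over a field of characteristic zero, let
$\wh A$ be its dual, and let $\P$ be the Poincar\'e bundle. A geometric point
$g=(a,\alpha)$ of $A\times\wh A$ acts on objects by the rule
$g\cdot E=t_{a*}E\otimes\P_{\alpha},$ where $t_a$ is the translation. The
objects $g\cdot E$ are the fibers of the family
$$
m_A(E)=\delta^*E\otimes\P\in\db{A\times\wh A\times A},
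\qquad \delta(a,\alpha,z)=z-a,
$$
in which $\P$ is pulled back from the last two factors. We will use the
following theorem of Orlov. It is stated in \cite{Or2} in terms of kernels,
and the form given here is obtained by applying those kernels to an object.

\begin{theorem}\label{orl}{\rm (\cite{Or2}, Th. 2.10 and Cor. 2.13)}
Let $A$ and $B$ be abelian varieties over an algebraically closed field of
characteristic zero, and let $\Phi:\db{A}\to\db{B}$ be a Fourier--Mukai
equivalence. There are an isomorphism of abelian varieties
$f:A\times\wh A\to B\times\wh B$ and a line bundle $N$ on $A\times\wh A$
such that
\begin{equation}\label{fam}
(\id\times\Phi)(m_A(E))\cong N\otimes(f\times\id)^*m_B(\Phi(E))
\end{equation}
for all $E\in\db{A}.$ In particular, $\Phi(g\cdot E)\cong f(g)\cdot\Phi(E).$
\end{theorem}

From now on $K$ is a field containing $\CC,$ with algebraic closure $\ov K$
and absolute Galois group $\Gamma.$ A bar denotes base change to $\ov K.$
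Let $X$ be a torsor under an abelian variety $A$ over $K.$ The choice of a
geometric point identifies $\ov X$ with $\ov A.$ Under this identification
$\sigma\in\Gamma$ acts on the points of $\ov X$ as
$z\mapsto\sigma z+a_{\sigma},$ where $a_\sigma$ is a continuous cocycle with
values in $A(\ov K).$ Its class $[X]\in H^1(K,A)$ has finite order and
determines the torsor. Every continuous cocycle arises in this way.

\begin{definition}\label{twist}
Let $X$ and $X'$ be torsors under $A.$ We say that $X'$ is a {\sf cyclically
trivial twist} of $X$ if they can be given by cocycles $a_\sigma$ and
$a_\sigma+c_\sigma$ with the following property: for every $\sigma\in\Gamma$
there is a torsion point $e\in A(\ov K),$ depending on $\sigma,$ such that
$c_\sigma=\sigma e-e.$
\end{definition}

This relation is symmetric, and all the points $c_\sigma$ are torsion. The
next lemma provides cocycles with the required property. Its proof uses the
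description of symmetric line bundles by quadratic forms, as in \cite{PR}.

\begin{lemma}\label{theta}
Let $\Lambda$ be an abelian variety over $K$ and let $M$ be a symmetric line
bundle on $\ov\Lambda.$ Suppose that $\sigma\in\Gamma$ and that
$P=\sigma M\otimes M^{-1}$ is algebraically trivial. Then $P=\sigma e-e$ for
some torsion point $e\in\wh\Lambda(\ov K).$
\end{lemma}
\begin{pf}
The bundle $P$ is symmetric and algebraically trivial, so it is a point of
order at most two. Let $T$ be the $2$-adic Tate module of $\Lambda.$ Since
$K$ contains all roots of unity, the Weil pairing identifies the
$\Gamma$-module $\wh\Lambda[2^\infty]$ with the Pontryagin dual of $T.$
Therefore $(\sigma-1)\wh\Lambda[2^\infty]$ is the annihilator of the
subgroup $T^\sigma$ of invariants. The character of $T$ defined by $P$
factors through $\Lambda[2],$ where it is the Weil pairing $e_2(-,P).$ Thus
it suffices to show that $e_2(z,P)=1$ for every $z\in\Lambda[2]$ fixed by
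$\sigma.$

For a symmetric line bundle $L$ consider the isomorphism $L\cong(-1)^*L$
that is the identity at the origin. Denote by $e_*^L(z)=\pm1$ the scalar by
which it acts on the fiber at $z\in\Lambda[2].$ This scalar is
multiplicative in $L,$ and it equals $e_2(z,L)$ when $L\in\wh\Lambda[2]$
(\cite{Mu}, \S2). By transport of structure,
$e_*^{\sigma M}(\sigma z)=e_*^M(z).$ Hence for $\sigma z=z$ we get
$$
e_2(z,P)=e_*^{\sigma M}(z)\,e_*^M(z)^{-1}=1.
$$
\end{pf}

\begin{proposition}\label{tors}
Let $X$ and $Y$ be torsors under abelian varieties $A$ and $B$ over $K.$
Suppose that there is a $K$-linear exact equivalence $\db{X}\cong\db{Y}.$
Then there are a cyclically trivial twist $Y'$ of $Y$ and a finite
surjective $K$-morphism $X\to Y'.$
\end{proposition}
\begin{pf}
The equivalence is given by a kernel on $X\times_K Y$ \cite{Or1}, and this
kernel also defines an equivalence over $\ov K$ (\cite{Or2}, Lemma 2.12).
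Choose geometric points of $X$ and $Y,$ and let $a_\sigma$ and $b_\sigma$ be
the corresponding cocycles. We obtain an equivalence
$\Phi:\db{\ov A}\to\db{\ov B}.$ Since the kernel is defined over $K,$ we have
\begin{equation}\label{gal}
\Phi(t_{a_\sigma*}\,\sigma E)\cong t_{b_\sigma*}\,\sigma\Phi(E),
\end{equation}
where $\sigma$ acts on objects through the $K$-structures of $A$ and $B.$

Take $f$ and $N$ as in Theorem \ref{orl}. Denote by $\pi$ the composition of
$f$ with the projection to $\ov B,$ and by $u$ the restriction of $\pi$ to
$\ov A\times0.$ For $b\in B(\ov K)$ put $E_b=\Phi^{-1}(\O_b).$ These objects
are pairwise nonisomorphic. Theorem \ref{orl} and (\ref{gal}) give
\begin{equation}\label{orbit}
g\cdot E_b\cong E_{b+\pi(g)},\qquad
\sigma E_b\cong E_{\sigma b+d_\sigma},\qquad\text{where }
d_\sigma=b_\sigma-u(a_\sigma).
\end{equation}
Computing both sides of $\sigma(g\cdot E_b)\cong\sigma g\cdot\sigma E_b$ by
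(\ref{orbit}), we find that $\pi(\sigma g)=\sigma\pi(g).$ Hence $\pi$ and $u$
are defined over $K,$ and $d_\sigma$ is a cocycle. The kernel $\Lambda$ of
$\pi$ is defined over $K$ as well. It is an abelian variety, because $f$ maps
$\ov\Lambda$ isomorphically onto the dual of $\ov B.$ Denote by
$j:B(\ov K)\to\wh\Lambda(\ov K)$ the isomorphism dual to this one.

The restriction of the family $m_B(\O_b)$ to $0\times\wh B\times B$ is
$\P_b\boxtimes\O_b.$ Therefore, restricting (\ref{fam}) to $\Lambda$ and
applying $\id\times\Phi^{-1},$ we obtain
\begin{equation}\label{line}
m_A(E_b)|_{\Lambda\times A}\cong M_b\boxtimes E_b,
\qquad M_b=N|_{\Lambda}\otimes j(b).
\end{equation}
The line bundle $M_b$ is determined by the first formula. Indeed, if $z$ lies
in the support of $E_b,$ then the restriction of the left side to
$\Lambda\times z$ is a nonzero direct sum of shifts of $M_b.$ Since $m_A$ and
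$\Lambda$ are defined over $K,$ it follows from (\ref{orbit}) that
\begin{equation}\label{sigM}
\sigma M_b\cong M_{\sigma b+d_\sigma}.
\end{equation}
Dividing this relation by its special case $b=0,$ we see that $j$ commutes
with $\Gamma.$ Thus $B\cong\wh\Lambda$ over $K.$

The bundles $M_b$ fill a whole algebraic equivalence class on $\ov\Lambda.$
Every such class contains a symmetric bundle, so we can fix $b$ for which
$M=M_b$ is symmetric. Put $c_\sigma=d_\sigma+\sigma b-b.$ By (\ref{line}) and
(\ref{sigM}) we have $j(c_\sigma)=\sigma M\otimes M^{-1}.$ Lemma \ref{theta}
shows that the cocycle $c_\sigma$ has the property required in Definition
\ref{twist}. Let $Y'$ be the torsor under $B$ given by the cocycle
$u(a_\sigma).$ The cocycle $u(a_\sigma)+c_\sigma$ is cohomologous to
$b_\sigma,$ so $Y'$ is a cyclically trivial twist of $Y.$

It remains to construct a finite map $X\to Y'.$ The variety $A\times\wh A$ is
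an extension of $B$ by $\Lambda\cong\wh B.$ Hence $A^2$ is isogenous to $B^2$
over $K,$ and by Poincar\'e's reducibility theorem there is a $K$-isogeny
$v:A\to B.$ Let $l$ be the order of $[X].$ The degree of $u'=u+klv$ is a
polynomial in $k$ with nonzero leading coefficient, so $u'$ is an isogeny
for a suitable integer $k.$ Since $u'_*[X]=u_*[X]=[Y'],$ there is a
$u'$-equivariant $K$-morphism $X\to Y'.$ It is finite and surjective.
\end{pf}

\begin{remark}{\rm
The twist cannot be omitted. For a smooth projective curve of genus $g$ over
$K$ the varieties $\Pic^0$ and $\Pic^{g-1}$ are derived equivalent
\cite{AAFH}. For the generic curve of genus $g\ge3$ the second one has no
rational point \cite{Me}, so it receives no morphism from the first one.}
\end{remark}

\section{Differential forms on twisted fibrations}

Let $\X$ be a smooth projective complex variety. It has a maximal rationally
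connected fibration $\X\dashrightarrow Z,$ which is a proper morphism with
rationally connected fibers over an open subset of $Z$ (see \cite{Ko}, IV.5).
The base $Z$ is called the rational quotient of $\X,$ and we take it smooth
and projective. We denote its dimension by $r(\X).$ This number is a
birational invariant, and it vanishes exactly when $\X$ is rationally
connected. If $\X$ dominates $\X',$ then $r(\X')\le r(\X).$

The following lemma is a form of the criterion from \cite{CDP}. We include
the short proof.

\begin{lemma}\label{psef}
The number $r(\X)$ is the largest $p$ for which $\Omega^p_{\X}$ contains a
pseudoeffective invertible subsheaf.
\end{lemma}
\begin{pf}
Put $r=r(\X).$ The variety $Z$ is not uniruled \cite{GHS}, hence its
canonical bundle is pseudoeffective \cite{BDPP}. The pullback of this bundle
gives a pseudoeffective invertible subsheaf of $\Omega^r_{\X}.$

Conversely, let $L\subset\Omega^p_{\X}$ be pseudoeffective. Take a general
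fiber $F$ and a very free rational curve $h:\PP^1\to F$ through a general
point. The bundle $h^*\Omega^1_{\X}$ has a trivial subbundle of rank $r$ with
quotient $h^*\Omega^1_F,$ which is a sum of line bundles of negative degree.
In particular, the curve is free in $\X,$ so $\deg h^*L\ge0.$ For $p>r$ the
bundle $h^*\Omega^p_{\X}$ is filtered by line bundles of negative degree.
Since the map $h^*L\to h^*\Omega^p_{\X}$ is nonzero, we get $p\le r.$
\end{pf}

Now let $K$ be the function field of a smooth projective complex variety
$S,$ and let $X$ be a torsor under an abelian variety $A$ over $K.$ By a
{\sf model} of $X$ we mean a smooth projective complex variety $\X$ with a
morphism $\X\to S$ whose generic fiber is $X.$ Models exist by resolution of
singularities. A prime divisor on $\X$ is called vertical if it does not
dominate $S.$

We will work with absolute differentials, which form an extension
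\begin{equation}\label{abs}
0\lto\Omega^1_{K/\CC}\otimes_K\O_X\lto\Omega^1_{X/\CC}\lto\Omega^1_{X/K}\lto0
\end{equation}
of two trivial bundles. Put
$$
T^m(X)=H^0\bigl(X,(\Omega^1_{X/\CC})^{\otimes m}\bigr).
$$
This is a finite dimensional vector space over $K.$ It consists of the
rational covariant tensors on $\X$ that have poles only along vertical
divisors. Its formation commutes with algebraic extensions of $K.$

\begin{lemma}\label{inv}
Translations by torsion points of $A(\ov K)$ act trivially on $T^m(\ov X).$
\end{lemma}
\begin{pf}
Every translation preserves the filtration of
$(\Omega^1_{\ov X/\CC})^{\otimes m}$ induced by (\ref{abs}). It acts trivially
on the global sections of the successive quotients, because relative
one-forms are translation invariant. Hence it acts on $T^m(\ov X)$ by a
unipotent $\ov K$-linear operator. In characteristic zero a unipotent
operator of finite order is the identity.
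\end{pf}

Let $X'$ be a cyclically trivial twist of $X.$ Fix cocycles as in Definition
\ref{twist}, so that both $\ov X$ and $\ov X{}'$ are identified with $\ov A.$
The two Galois actions differ by the torsion translations $t_{c_\sigma}.$ By
Lemma \ref{inv} they induce the same action on $T^m(\ov A).$ Taking
invariants, we obtain an isomorphism
\begin{equation}\label{ident}
T^m(X)\cong T^m(X'),\qquad\omega\longmapsto\omega',
\end{equation}
which commutes with the permutations of the tensor factors. In general it is
not induced by a map between $X$ and $X'.$ The next lemma says that it is
induced by such a map \'etale locally near each vertical divisor. We fix
models $q:\X\to S$ and $q':\X'\to S.$

\begin{lemma}\label{local}
For every vertical prime divisor $D\subset\X$ there are a smooth variety $W,$
an \'etale morphism $\rho:W\to\X$ whose image meets $D,$ and a dominant
morphism $\rho':W\to\X'$ such that $q\rho=q'\rho'$ and
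$\rho^*\omega=\rho'^*\omega'$ for all $m$ and all $\omega\in T^m(X).$
\end{lemma}
\begin{pf}
Let $\O_D$ be the local ring of $\X$ at the generic point of $D.$ Since $D$
is vertical, $R=\O_D\cap K$ is a discrete valuation ring. Extend its
valuation to $\ov K.$ The residue characteristic is zero, so the inertia
group $I\subset\Gamma$ is procyclic. Let $\sigma$ be a topological generator
of $I,$ and write $c_\sigma=\sigma e-e$ with $e$ torsion. The equality
$$
\sigma(z-e)+a_\sigma+c_\sigma=(\sigma z+a_\sigma)-e
$$
shows that the isomorphism $t_{-e}:\ov X\to\ov X{}'$ commutes with $\sigma.$
Its stabilizer in $\Gamma$ is open, and so it contains $I.$ Thus $t_{-e}$
descends to an isomorphism $X_{K'}\cong X'_{K'}$ over a finite extension $K'$
of $K$ contained in $\ov K{}^I.$ By Lemma \ref{inv} this isomorphism induces
the identification (\ref{ident}).

Let $R'\subset K'$ be the ring of the chosen valuation. Since $K'$ is fixed
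by $I,$ the ring $R'$ is a localization of an \'etale $R$-algebra. Hence
$\O_D\otimes_RR'$ is a localization of an \'etale $\O_D$-algebra. Its fiber
over the closed point of $\O_D$ is nonzero, being a tensor product of two
fields over the residue field of $R.$ It is a domain with fraction field
$K'(X),$ because $X$ is geometrically integral. Spreading it out, we get an
\'etale morphism $\rho:W\to\X$ with $\CC(W)=K'(X)$ and a prime divisor
$D'\subset W$ that dominates $D.$

The inclusion $K(X')\subset K'(X')\cong K'(X)$ defines a dominant rational
map $\rho':W\dashrightarrow\X'$ over $S,$ for which
$\rho^*\omega=\rho'^*\omega'.$ Since $W$ is smooth and $\X'$ is projective,
this map is regular at the generic point of $D'.$ It remains to replace $W$
by the domain of definition of $\rho'.$
\end{pf}

In the next proof we use two standard facts (see \cite{De}). A line bundle is
pseudoeffective if and only if it has a singular hermitian metric $h$ whose
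local weights $-\log|s|_h,$ for local generators $s,$ are plurisubharmonic
and not identically $-\infty.$ A plurisubharmonic function defined outside a
proper analytic subset extends across it, provided that the function is
locally bounded above or the subset has codimension at least two.

\begin{proposition}\label{geom}
Let $X'$ be a cyclically trivial twist of $X.$ Then
\begin{itemize}
\item[a)] the isomorphism (\ref{ident}) identifies
$H^0(\X,(\Omega^1_{\X})^{\otimes m})$ with
$H^0(\X',(\Omega^1_{\X'})^{\otimes m});$
\item[b)] $r(\X)=r(\X').$
\end{itemize}
\end{proposition}
\begin{pf}
a) Suppose that $\omega'$ is regular on $\X'.$ For a vertical divisor
$D\subset\X$ take $W$ as in Lemma \ref{local}. The tensor
$\rho^*\omega=\rho'^*\omega'$ is regular on $W.$ Since $\rho$ is \'etale,
$\omega$ has no pole along $D.$ Hence $\omega$ is regular on $\X.$ The
converse follows by symmetry.

b) Let $L'\subset\Omega^p_{\X'}$ be a pseudoeffective invertible subsheaf,
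and let $h$ be a metric on it with plurisubharmonic weights. By Lemma
\ref{psef} and symmetry it is enough to find a pseudoeffective invertible
subsheaf of $\Omega^p_{\X}.$

First we show that $L'$ is trivial on $X'.$ By (\ref{abs}) the bundle
$\Omega^p_{X'/\CC}$ is filtered by trivial bundles. Therefore $L'|_{X'}$ has
a nonzero map to $\O_{X'},$ so it is isomorphic to $\O(-H)$ for an effective
divisor $H.$ The restriction of $L'$ to almost every fiber of $q'$ is
pseudoeffective, and this forces $H=0.$ Thus $L'|_{X'}$ is generated by a
$p$-form $\omega',$ which we regard as an alternating element of $T^p(X').$
Let $\omega\in T^p(X)$ be the corresponding form.

Choose a dense Zariski open subset $U\subset S$ over which $q'$ is smooth,
$\omega'$ generates $L',$ and $\omega$ is regular. The function
$-\log|\omega'|_h$ is plurisubharmonic on $q'^{-1}(U).$ It is constant on the
fibers, since they are compact and connected. Hence it equals
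$\varphi\circ q'$ for a plurisubharmonic function $\varphi\not\equiv-\infty$
on $U.$

We claim that the form $e^{\varphi\circ q'}\omega'$ is bounded with respect
to a smooth hermitian metric on $\X'.$ Indeed, let $s'$ be a generator of
$L'$ near an arbitrary point of $\X',$ and write $\omega'=\gamma's'$ with a
rational function $\gamma'.$ The weight
$$
-\log|s'|_h=\varphi\circ q'+\log|\gamma'|
$$
is plurisubharmonic, so it is locally bounded above. Since $s'$ is a
holomorphic form, the claim follows.

Now let $D\subset\X$ be a vertical prime divisor and take $W$ as in Lemma
\ref{local}. The forms $e^{\varphi\circ q}\omega$ and
$e^{\varphi\circ q'}\omega'$ have the same pullback to $W.$ This pullback is
locally bounded, because $\rho'$ is holomorphic. Since $\rho$ is a local
biholomorphism, $e^{\varphi\circ q}\omega$ is bounded near every point of the
dense Zariski open subset $D\cap\rho(W)$ of $D.$

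Let $L\subset\Omega^p_{\X}$ be the saturated subsheaf of rank one spanned by
$\omega$ at the generic point. It is reflexive, hence invertible. For a local
generator $s$ of $L$ write $\omega=\gamma s$ and put
$$
\psi_s=\varphi\circ q+\log|\gamma|.
$$
These functions transform as the weights of a metric on $L.$ They are
plurisubharmonic over $U,$ where $\gamma$ is holomorphic. Since $L$ is
saturated, the form $s$ vanishes only in codimension at least two. Therefore
the bound on $e^{\varphi\circ q}\omega$ shows that $\psi_s$ is locally bounded
above along a dense Zariski open subset of each of the finitely many prime
divisors outside $q^{-1}(U).$ Thus $\psi_s$ extends as a plurisubharmonic
function across these subsets, and then across the remaining set of
codimension at least two. Hence $L$ is pseudoeffective.
\end{pf}

\begin{remark}{\rm
The proposition fails for arbitrary twists by torsion cocycles. The generic
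fiber of an elliptic pencil on an Enriques surface is a torsor of order two,
and the Jacobian fibration is a rational surface. In this case the cocycle is
nontrivial on the inertia groups of the two double fibers.}
\end{remark}

\section{Rational connectedness and derived categories}

We now combine the results of the two previous sections.

\begin{theorem}\label{main}
Let $K$ be a finitely generated extension of $\CC,$ and let $X$ and $Y$ be
torsors under abelian varieties over $K.$ Suppose that there is a $K$-linear
exact equivalence $\db{X}\cong\db{Y}.$ Let $\X$ and $\Y$ be smooth projective
complex varieties with function fields $K(X)$ and $K(Y).$ Then
\begin{itemize}
\item[a)] $r(\X)=r(\Y);$ in particular, $\X$ is rationally connected if and
only if $\Y$ is;
\item[b)] for every $m$ the spaces $H^0(\X,(\Omega^1_{\X})^{\otimes m})$ and
$H^0(\Y,(\Omega^1_{\Y})^{\otimes m})$ are isomorphic as representations of the
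symmetric group.
\end{itemize}
\end{theorem}
\begin{pf}
Both statements concern birational invariants, so we may assume that $\X$ and
$\Y$ are models. Take $Y'$ as in Proposition \ref{tors} and choose a model
$\Y'.$ The finite surjective morphism $X\to Y'$ gives a dominant rational map
$\X\dashrightarrow\Y'.$ Together with Proposition \ref{geom} this yields
$$
r(\Y)=r(\Y')\le r(\X)
$$
and an equivariant embedding
$$
H^0(\Y,(\Omega^1_{\Y})^{\otimes m})\cong H^0(\Y',(\Omega^1_{\Y'})^{\otimes m})
\hookrightarrow H^0(\X,(\Omega^1_{\X})^{\otimes m}).
$$
Exchanging $X$ and $Y,$ we obtain the opposite inequality and an embedding in
the opposite direction.
\end{pf}

The theorem does not require the equivalence to extend over the singular
fibers. For equivalences of the total spaces it has the following
consequence. In its second case no condition is imposed on the partner or on
the functor.

\begin{theorem}\label{global}
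Let $\Phi:\db{\X}\to\db{\Y}$ be a Fourier--Mukai equivalence of smooth
projective complex varieties. Let $q:\X\to S$ be a surjective morphism to a
projective variety whose general fiber is an abelian variety. Assume that one
of the following conditions holds.
\begin{itemize}
\item[1)] There is a surjective morphism $\Y\to S$ with connected fibers, and
the kernel of $\Phi$ is the direct image of an object of
$\db{\X\times_S\Y}.$
\item[2)] The bundle $\omega_{\X}^{\varepsilon}$ is semiample for
$\varepsilon=1$ or $\varepsilon=-1,$ and $q$ is the fibration defined by it.
\end{itemize}
Then the conclusions of Theorem \ref{main} hold. In particular, $\X$ is
rationally connected if and only if $\Y$ is.
\end{theorem}
\begin{pf}
Put $K=\CC(S)$ and let $X$ be the generic fiber of $q.$ Call an object of
$\db{\X}$ vertical if its support does not dominate $S.$ The category
$\db{X}$ is the Verdier quotient of $\db{\X}$ by the subcategory of vertical
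objects. We will show that in both cases $\Phi$ induces a $K$-linear
equivalence of $\db{X}$ with the derived category of the generic fiber $Y$ of
a fibration $\Y\to S.$

In case 1) the kernels of $\Phi$ and of its inverse are supported on the
fiber product, so both functors preserve vertical objects. The induced
equivalence of the quotients is given by the restriction of the kernel to
$X\times_KY.$ Hence it is $K$-linear.

In case 2) we have $S=\Proj R,$ where
$R=\bigoplus_{m\ge0}H^0(\X,\omega_{\X}^{\varepsilon m}).$ An element
$s\in R_m$ defines a natural transformation
$F\to F\otimes\omega_{\X}^{\varepsilon m}.$ The equivalence $\Phi$ commutes
with the Serre functors and identifies $R$ with the analogous ring for $\Y,$
compatibly with these transformations (\cite{To}, \S4). Choose $m>0$ such
that $R_m$ has no base points on $\X.$ If all $s\in R_m$ vanished at a point
$y\in\Y,$ they would act by zero on $\O_y,$ and hence on the nonzero object
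$\Phi^{-1}(\O_y).$ This is impossible, because at each point of the support
of this object some $s$ is invertible. Thus $\omega_{\Y}^{\varepsilon}$ is
semiample and defines a fibration $\Y\to S$ with connected fibers. On either
variety an object is vertical if and only if some nonzero homogeneous element
of $R$ acts on it by zero. Therefore $\Phi$ induces an equivalence
$\db{X}\cong\db{Y}.$ It is $K$-linear, since every element of $K$ is a ratio
of two elements of $R$ of the same degree.

In both cases $Y$ is smooth, projective, and geometrically connected over
$K,$ and $\ov Y$ is derived equivalent to the abelian variety $\ov X.$ The
field $\ov K$ is abstractly isomorphic to $\CC,$ and a Fourier--Mukai partner
of a complex abelian variety is an abelian variety \cite{HN}. Hence $X$ and
$Y$ are torsors under their Albanese varieties, and Theorem \ref{main}
applies.
\end{pf}

\begin{thebibliography}{AAFH}

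\bibitem[Ab]{Ab} R.~Abuaf, {\it Derived invariance of holomorphic two-forms
and homological motives of stably holomorphically symplectic varieties},
arXiv:2611.11708.

\bibitem[AAFH]{AAFH} N.~Addington, B.~Antieau, S.~Frei, K.~Honigs,
{\it Rational points and derived equivalence}, Compos. Math. {\bf 157}
(2021), 1036--1050.

\bibitem[AKW]{AKW} B.~Antieau, D.~Krashen, M.~Ward, {\it Derived categories
of torsors for abelian schemes}, Adv. Math. {\bf 306} (2017), 1--23.

\bibitem[At]{At} M.~Atiyah, {\it Riemann surfaces and spin structures},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 4} (1971), 47--62.

\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, T.~Peternell,
{\it The pseudo-effective cone of a compact K\"ahler manifold and varieties
of negative Kodaira dimension}, J. Algebraic Geom. {\bf 22} (2013), 201--248.

\bibitem[BM]{BM} T.~Bridgeland, A.~Maciocia, {\it Complex surfaces with
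equivalent derived categories}, Math. Z. {\bf 236} (2001), 677--697.

\bibitem[CDP]{CDP} F.~Campana, J.-P.~Demailly, T.~Peternell, {\it Rationally
connected manifolds and semipositivity of the Ricci curvature}, in: Recent
advances in algebraic geometry, London Math. Soc. Lecture Note Ser.
{\bf 417}, 2015, 71--91.

\bibitem[De]{De} J.-P.~Demailly, {\it Analytic methods in algebraic
geometry}, International Press, 2012; {\it Complex analytic and differential
geometry}, Chapter I.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris, J.~Starr, {\it Families of
rationally connected varieties}, J. Amer. Math. Soc. {\bf 16} (2003), 57--67.

\bibitem[HN]{HN} D.~Huybrechts, M.~Nieper-Wisskirchen, {\it Remarks on
derived equivalences of Ricci-flat manifolds}, Math. Z. {\bf 267} (2011),
939--963.

\bibitem[Ka]{Ka} Y.~Kawamata, {\it $D$-equivalence and $K$-equivalence},
J. Differential Geom. {\bf 61} (2002), 147--171.

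\bibitem[Ko]{Ko} J.~Koll\'ar, {\it Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[Me]{Me} N.~Mestrano, {\it Conjecture de Franchetta forte},
Invent. Math. {\bf 87} (1987), 365--376.

\bibitem[Mu]{Mu} D.~Mumford, {\it On the equations defining abelian
varieties. I}, Invent. Math. {\bf 1} (1966), 287--354.

\bibitem[Or1]{Or1} D.~Orlov, {\it Equivalences of derived categories and K3
surfaces}, J. Math. Sci. {\bf 84} (1997), 1361--1381.

\bibitem[Or2]{Or2} D.~Orlov, {\it Derived categories of coherent sheaves on
abelian varieties and equivalences between them}, Izv. Math. {\bf 66} (2002),
569--594.

\bibitem[PR]{PR} B.~Poonen, E.~Rains, {\it Self cup products and the theta
characteristic torsor}, Math. Res. Lett. {\bf 18} (2011), 1305--1318.

\bibitem[PSt]{PSt} B.~Poonen, M.~Stoll, {\it The Cassels--Tate pairing on
polarized abelian varieties}, Ann. of Math. (2) {\bf 150} (1999), 1109--1149.

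\bibitem[PS]{PS} M.~Popa, C.~Schnell, {\it Derived invariance of the number
of holomorphic $1$-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er.
(4) {\bf 44} (2011), 527--536.

\bibitem[Sch]{Sch} C.~Schnell, {\it The fundamental group is not a derived
invariant}, in: Derived categories in algebraic geometry, EMS Ser. Congr.
Rep., 2012, 279--285.

\bibitem[To]{To} Y.~Toda, {\it Fourier--Mukai transforms and canonical
divisors}, Compos. Math. {\bf 142} (2006), 962--982.

\end{thebibliography}

\end{document}
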